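\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZZ}[1]{\Z/{#1}\Z}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\ArA}{\mathrm{AA}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\PCA}[1]{\mathrm{PCA}_{#1}}

\title{A short proof of Chappelon's theorem on balanced simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

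\begin{document}

\begin{abstract}
A multiset of $\mathbb{Z}/m\mathbb{Z}$ is balanced when all residues occur in it equally often. Chappelon proved that, under invertibility conditions, the simplices of suitable sizes in the orbit of an arithmetic array under an additive cellular automaton are balanced. We give a short, self-contained proof of this theorem in full generality. Each character sum over the simplex splits into coefficients of periodic power series, and these coefficients vanish for degree reasons. No induction on the modulus or on the dimension is needed. The same argument gives new balanced tetrahedra for moduli divisible by $4$.
\end{abstract}

\maketitle

\section{Introduction}

Write a row of $s$ elements of $\ZZ{m}$, put under each pair of neighbours their sum, and repeat until a single entry is left. The result is a \textit{Steinhaus triangle} of size $s$. A triangle that obeys the same rule but points upwards is a \textit{generalized Pascal triangle}. Either is called \textit{balanced} when all residues occur in it equally often, as in Figure~\ref{fig}.

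\begin{figure}[!h]
$$
\begin{array}{ccccccccc}
0&&1&&2&&0&&1\\
&1&&0&&2&&1&\\
&&1&&2&&0&&\\
&&&0&&2&&&\\
&&&&2&&&&
\end{array}
$$
\caption{A balanced Steinhaus triangle of size $5$ modulo $3$}\label{fig}
\end{figure}

The aim of this paper is to give a short proof of the main theorem of Chappelon \cite{Ch15}, which produces balanced figures of this kind in all dimensions and for general linear rules.

\subsection{Known results on Steinhaus triangles and generalized Pascal triangles}

Steinhaus \cite{St} asked whether a balanced triangle of size $s$ exists modulo $2$ whenever $\binom{s+1}{2}$ is even, and Harborth \cite{Ha} showed that it does. Molluzzo \cite{Mo} raised the corresponding question for every modulus. For odd $m$, Chappelon \cite{Ch08} obtained infinitely many balanced Steinhaus triangles by taking an arithmetic progression as first row. He later used interlaced progressions to treat generalized Pascal triangles for odd $m$ \cite{Ch11}, and to construct infinitely many balanced Steinhaus triangles for every $m$ \cite{Ch25}. The construction of \cite{Ch08} is the one extended to simplices in \cite{Ch15}.

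\subsection{Simplices generated by additive cellular automata}

We follow the notation of \cite{Ch15}, and our references to that paper use the numbering of its version dated September 18, 2014. Fix integers $n\ge2$ and $m\ge1$. We write $\N=\{0,1,2,\ldots\}$, and $[x,y]$ for the set of integers from $x$ to $y$. The multiplicative order of $x$ modulo $q$ is $\ord_q(x)$.

\begin{definition}[ACA and orbits]
A family of integers $(w_l)_{l\in[-r,r]^{n-1}}$ defines an \textit{additive cellular automaton} (ACA) $\partial$, which acts on arrays $A=(A_i)_{i\in\Z^{n-1}}$ over $\ZZ{m}$ by $(\partial A)_i=\sum_l w_lA_{i+l}$. We set
$$
\sigma:=\sum_l w_l\qquad\text{and}\qquad \sigma_u:=\sum_l l_uw_l\quad\text{for } u\in[1,n-1].
$$
The \textit{orbit} $\orb(A)$ is the array $(a_i)_{i\in\Z^{n-1}\times\N}$ given by $a_i=(\partial^{i_n}A)_{i_1,\ldots,i_{n-1}}$.
\end{definition}

For instance, the \textit{Pascal cellular automaton} $\PCA{n-1}$ has weight $1$ at the origin and at the negatives of the standard basis vectors, and weight $0$ elsewhere.

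\begin{definition}[Simplices]
The \textit{simplex} of the orbit $(a_i)$ with \textit{size} $s\ge1$, \textit{orientation} $\varepsilon\in\{-1,1\}^n$ and \textit{principal vertex} $a_j$ is the multiset
$$
\triangle(j,\varepsilon,s):=\left\{a_{j_1+\varepsilon_1k_1,\ldots,j_n+\varepsilon_nk_n}\ \middle|\ k\in\N^n,\ k_1+\cdots+k_n\le s-1\right\},
$$
where all these positions are required to lie in $\Z^{n-1}\times\N$. It is \textit{balanced} if all elements of $\ZZ{m}$ have equal multiplicity in it.
\end{definition}

\begin{definition}[Arithmetic arrays]
For $a\in\ZZ{m}$ and $d\in(\ZZ{m})^{n-1}$, the \textit{arithmetic array} $\ArA(a,d)$ has the entry $a+i_1d_1+\cdots+i_{n-1}d_{n-1}$ at position $i\in\Z^{n-1}$.
\end{definition}

From now on $\sigma$ is invertible modulo $m$, the array $(a_i)$ is the orbit of $\ArA(a,d)$, and
$$
d_n:=\sigma^{-1}\sum_{u=1}^{n-1}\sigma_ud_u,\qquad L:=\lcm(\ord_m(\sigma),m).
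$$

\subsection{Contents}

Here is the theorem that we prove.

\begin{theorem}[Chappelon {\cite[Theorem~1.14]{Ch15}}]\label{main}
Let $\varepsilon\in\{-1,1\}^n$. Assume that $\sigma$, the elements $d_1,\ldots,d_n$ and the differences $\varepsilon_vd_v-\varepsilon_ud_u$, for $1\le u<v\le n$, are invertible modulo $m$. If $s\equiv-t\pmod{L}$ for some $t\in[0,n-1]$, then all simplices $\triangle(j,\varepsilon,s)$ of $\orb(\ArA(a,d))$ are balanced.
\end{theorem}

\begin{remark}
The statement in \cite{Ch15} also assumes that $\gcd(m,n!)=1$. This follows from the other hypotheses, which make $0,\varepsilon_1d_1,\ldots,\varepsilon_nd_n$ distinct modulo each prime factor of $m$. We shall not use it.
\end{remark}

The only earlier proof that we know is the one in \cite{Ch15}. It first treats simplices of arithmetic arrays, by induction on the dimension, using an identity between the multiplicity functions of a simplex and of its facets. It then cuts $\triangle(j,\varepsilon,s)$ into $\ord_m(\sigma)^n$ such simplices of varying sizes. Since $\ord_m(\sigma)$ may share factors with $m$, the pieces need not be balanced. They are shown to be invariant under a subgroup of translations, and a projection theorem together with a second induction, on $m$, finishes the argument.

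We work instead with one root of unity at a time. For a root of order $q>1$, we group the rows of the simplex modulo $\ord_q(\sigma)$. This number is always smaller than $q$, and that inequality replaces the induction on $m$. One polynomial division then deals with all dimensions and all values of $t$.

Grouping entries according to a period of $\sigma$ is an idea of Chappelon \cite[Proposition~2.12]{Ch15}, and the formula of Proposition~\ref{orbit} below is also his. The other tools are classical. Roots of unity are a standard way of counting modulo $m$; see \cite{Ku} and \cite[Section~8]{LM} for their use with Gaussian binomial coefficients. Sums over the lattice points of a simplex are commonly read off from products of geometric series, as in \cite[Section~2]{BDR}, and the degree argument in Lemma~\ref{key} belongs to the elementary theory of rational generating functions \cite[Chapter~4]{EC1}. Our contribution is to combine these tools with a period that depends on the root of unity.

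Section~2 contains two elementary facts, with their proofs. Theorem~\ref{main} is proved in Subsection~\ref{general}. Subsection~\ref{dim3}, which is not needed for that proof, applies the method to tetrahedra for even $m$, and Section~4 records a question that it leaves open.

\section{Preliminaries}

\subsection{Balanced multisets and roots of unity}

If $\zeta\in\mathbb{C}$ satisfies $\zeta^m=1$, then $\zeta^x$ is well defined for $x\in\ZZ{m}$. Sums over multisets are taken with multiplicity.

\begin{proposition}\label{fourier}
A finite multiset $M$ of $\ZZ{m}$ is balanced if $\sum_{x\in M}\zeta^x=0$ for every $m$th root of unity $\zeta\ne1$.
\end{proposition}

\begin{proof}
Let $\m_M(x)$ be the multiplicity of $x$ in $M$. The polynomial $\sum_{x=0}^{m-1}\m_M(x)z^x$ vanishes at the $m-1$ roots of $1+z+\cdots+z^{m-1}$, so it is a constant multiple of that polynomial.
\end{proof}

\subsection{Orbits of arithmetic arrays}

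The entries of the orbit have a closed form, given in \cite[Proposition~2.8]{Ch15}.

\begin{proposition}\label{orbit}
For all $i\in\Z^{n-1}\times\N$, we have $a_i=\sigma^{i_n}(a+i_1d_1+\cdots+i_nd_n)$.
\end{proposition}

\begin{proof}
This holds for $i_n=0$. If it holds for a given $i_n$, put $y=a+i_1d_1+\cdots+i_nd_n$. Then
$$
a_{i_1,\ldots,i_{n-1},i_n+1}=\sum_lw_l\,\sigma^{i_n}\Bigl(y+\sum_{u=1}^{n-1}l_ud_u\Bigr)=\sigma^{i_n}\Bigl(\sigma y+\sum_{u=1}^{n-1}\sigma_ud_u\Bigr)=\sigma^{i_n+1}(y+d_n),
$$
which is the formula for $i_n+1$.
\end{proof}

\section{Balanced simplices generated from arithmetic arrays}

\subsection{The general case}\label{general}

Theorem~\ref{main} rests on one lemma, in which $L$ may be any positive integer.

\begin{lemma}\label{key}
Let $h$ be a positive divisor of $L$, and let $x_0,\ldots,x_n$ be $L$th roots of unity such that $x_0^h,\ldots,x_n^h$ are distinct. If $\rho\in[0,h-1]$ and $s\equiv-t\pmod{L}$ with $t\in[0,n-1]$, then
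\begin{equation}\label{sum}
\sum_{\substack{k\in\N^{n+1},\ k_0+\cdots+k_n=s-1\\ k_n\equiv\rho\ (\mathrm{mod}\ h)}}x_0^{k_0}\cdots x_n^{k_n}=0.
\end{equation}
\end{lemma}

\begin{proof}
Expanding geometric series shows that the sum is the coefficient of $z^{s-1}$ in
\begin{equation}\label{series}
\frac{(x_nz)^\rho}{D(z)},\qquad\text{where } D(z)=(1-x_0z)\cdots(1-x_{n-1}z)\,(1-x_n^hz^h).
\end{equation}
Each factor of $D$ has simple roots, and a root of the factor involving $x_u$ satisfies $z^{-h}=x_u^h$. Hence the $n+h$ roots of $D$ are distinct $L$th roots of unity, and $D$ divides $1-z^L$. Therefore
$$
\frac{(x_nz)^\rho}{D(z)}=\frac{P(z)}{1-z^L}=P(z)\,(1+z^L+z^{2L}+\cdots),
$$
where $P$ is a polynomial of degree $\rho+L-(n+h)<L-n$. So this series has no term whose exponent is congruent modulo $L$ to one of $L-n,\ldots,L-1$. Since $s-1\equiv L-1-t$, the coefficient of $z^{s-1}$ is zero.
\end{proof}

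\begin{proof}[Proof of Theorem~\ref{main}]
Put $\tau=\sigma^{\varepsilon_n}$, $c_0=0$, and $c_u=\sigma^{j_n}\varepsilon_ud_u$ for $u\in[1,n]$. By hypothesis, $c_u-c_v$ is invertible for all distinct $u,v\in[0,n]$. By Proposition~\ref{orbit}, the entries of $\triangle=\triangle(j,\varepsilon,s)$ are
$$
\tau^{k_n}(a_j+k_0c_0+\cdots+k_nc_n),\qquad k\in\N^{n+1},\quad k_0+\cdots+k_n=s-1.
$$
Let $\zeta\ne1$ be an $m$th root of unity, let $q>1$ be its order, and let $h=\ord_q(\sigma)$. Since $q$ divides $m$, both $q$ and $h$ divide $L$. Moreover, $h\le\varphi(q)<q$.

Fix $\rho\in[0,h-1]$ and set $\xi=\zeta^{\tau^\rho}$ and $x_u=\xi^{c_u}$. If $k_n\equiv\rho\pmod{h}$, then $\tau^{k_n}\equiv\tau^\rho\pmod{q}$. So the entries with $k_n\equiv\rho\pmod h$ contribute to $\sum_{x\in\triangle}\zeta^x$ exactly $\xi^{a_j}$ times the sum in \eqref{sum}. For $u\ne v$, the quotient $x_u/x_v=\zeta^{\tau^\rho(c_u-c_v)}$ has order $q>h$, whence $x_u^h\ne x_v^h$. By Lemma~\ref{key}, this contribution is zero.

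Summing over $\rho$ gives $\sum_{x\in\triangle}\zeta^x=0$, and $\triangle$ is balanced by Proposition~\ref{fourier}.
\end{proof}

\subsection{In dimension 3}\label{dim3}

The hypotheses of Theorem~\ref{main} exclude even $m$. For tetrahedra, Chappelon obtained an analogue for even $m$ when $\sigma\equiv1$ modulo the largest power of $2$ dividing $m$ \cite[Theorem~4.4]{Ch15}. The argument above recovers that result and extends it to all invertible $\sigma$.

\subsubsection{For any ACA}

Only the roots of unity of order $2$ and $4$ need separate attention.

\begin{theorem}\label{even}
Let $n=3$, let $m$ be even and let $\varepsilon\in\{-1,1\}^3$. Assume that $\sigma$, $d_2$, $d_3$, $\varepsilon_2d_2-\varepsilon_1d_1$ and $\varepsilon_3d_3-\varepsilon_1d_1$ are invertible modulo $m$, and that
$$
\gcd(d_1,m)=\gcd(\varepsilon_3d_3-\varepsilon_2d_2,m)=2.
$$
Let $\triangle=\triangle(j,\varepsilon,s)$ be a tetrahedron of $\orb(\ArA(a,d))$ with $s\equiv0$ or $-2\pmod{L}$. If $4\mid m$ and $\sigma\equiv-1\pmod4$, assume also that $a_j$ is odd. Then $\triangle$ is balanced.
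\end{theorem}

\begin{proof}
Keep the notation of the preceding proof. Now $\gcd(c_u-c_v,m)$ equals $2$ for the pairs $\{0,1\}$ and $\{2,3\}$, and $1$ for the other pairs. If $q\nmid2h$, the numbers $x_u^h$ are still distinct, and $\sum_{x\in\triangle}\zeta^x=0$ as before.

Otherwise $q=2h$, because $h<q$. Then $q$ is even and $\varphi(q)\ge h=q/2$, so $q$ is a power of $2$ and $\sigma$ generates $(\ZZ{q})^*$. This group is not cyclic when $8\mid q$. Hence $q=2$, or $q=4$ and $\sigma\equiv-1\pmod4$. By \eqref{series}, the sum $\sum_{x\in\triangle}\zeta^x$ is the coefficient of $z^{s-1}$ in the series $F$ obtained by adding $\xi^{a_j}(x_3z)^\rho/D(z)$ over $\rho\in[0,h-1]$. As $s$ is even, it suffices to check that $F$ is a series in $z^2$.

If $q=2$, then $h=1$ and $(x_0,\ldots,x_3)=(1,1,-1,-1)$, so $F=\zeta^{a_j}/(1-z^2)^2$.

If $q=4$, then $h=2$, and $y=\zeta^{c_2}$ satisfies $y^2=-1$. For $\rho=0$ we have $\xi=\zeta$ and $(x_0,\ldots,x_3)=(1,-1,y,-y)$. For $\rho=1$ we have $\xi=\zeta^{-1}$ and $(x_0,\ldots,x_3)=(1,-1,-y,y)$. Since $a_j$ is odd, $\zeta^{-a_j}=-\zeta^{a_j}$, and so
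\[
F=\frac{\zeta^{a_j}}{(1-z^2)(1+z^2)}\left(\frac{1}{1-yz}-\frac{yz}{1+yz}\right)=\frac{\zeta^{a_j}}{(1+z^2)^2}.\qedhere
\]
\end{proof}

\subsubsection{For the Pascal cellular automaton}

The next statement is proved in \cite[Corollary~4.5]{Ch15} for $m\equiv2\pmod4$, with the same choice of $d$. For $4\mid m$, it answers part of \cite[Problem~6.4]{Ch15}.

\begin{corollary}\label{pascal}
Let $m$ be even and prime to $3$. For each orientation other than $(1,1,-1)$ and $(-1,-1,1)$, the automaton $\PCA{2}$ generates infinitely many balanced tetrahedra of $\ZZ{m}$.
\end{corollary}

\begin{proof}
Here $\sigma=3$ and $\sigma_1=\sigma_2=-1$. Exchanging the first two coordinates if necessary, we may assume that $\varepsilon_2=\varepsilon_3$. Take $d=(2,1)$, so that $d_3=-1$. Then $\varepsilon_2d_2-\varepsilon_1d_1$ and $\varepsilon_3d_3-\varepsilon_1d_1$ lie in $\{\pm1,\pm3\}$, and $\varepsilon_3d_3-\varepsilon_2d_2=\pm2$. For each $s\equiv0$ or $-2\pmod L$, take $j_3\ge s-1$ and choose $j_2$ so that $a_j=3^{j_3}(a+2j_1+j_2-j_3)$ is odd. Theorem~\ref{even} then applies.
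\end{proof}

\section{Open problems}

The following part of \cite[Problem~6.4]{Ch15} is not settled by Corollary~\ref{pascal}.

\begin{problem}
Let $m$ be a multiple of $4$. Does $\PCA{2}$ generate infinitely many balanced tetrahedra of $\ZZ{m}$ with the orientations $(1,1,-1)$ and $(-1,-1,1)$? Does it do so with the other six orientations when $3$ divides $m$?
\end{problem}

\end{document}
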